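\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Shaping and Blocking of the Current in a Driven Switching Nano-Device}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle bound in a well behind a barrier can be released by an oscillating electric field. With a monochromatic drive, the escape probability follows a staircase fixed by the Rabi oscillations. We prove that the outgoing wave can instead be prescribed. Any wave packet of probability less than one, with energies sufficiently concentrated near finitely many chosen values, is emitted exactly under a suitable weak, real, uniform field. The rest of the wave function ends in the ground state. We also construct nonzero periodic fields for which the leakage vanishes identically. Both results hold for the full Schr\"odinger equation, with no few-level, rotating wave or Markov approximation. They assume that the bound--free matrix element has no zero, which we verify for a wide range of square well devices.
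\end{abstract}
\maketitle

A switch operating with single electrons should release its charge in a form chosen by the user, and should not leak when closed. Martin and Berman \cite{MB} proposed a well with one bound state and one quasi-level, coupled by a monochromatic field. They found numerically that the particle leaves in bursts, one per Rabi period, and that the current responds to the field amplitude, the barrier and the detuning. In this letter we solve the inverse problem for their device: we specify the outgoing wave and prove that some field produces it exactly.

For few-level models such inversions are well known. Pulses which emit or absorb a photon of given shape were derived in Refs.~\cite{Cirac,Gorshkov,Vasilev} and used in Ref.~\cite{Morin}. They rely on the rotating wave approximation and a memoryless continuum. A real field also drives counter-rotating transitions and creates infinitely many sidebands in the continuum. Exact control of the full equation is known for confined particles, whose spectrum is discrete \cite{BL,NN}. When there is a continuum, the results known to us concern approximate control of the bound states \cite{Mirrahimi}.

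For periodic dipole fields, Costin, Lebowitz and Stucchio \cite{CLS} proved that a $\delta$ well on the line is completely ionized by any drive with finitely many harmonics. They left open whether special waveforms can bind the particle. Exact trapping is known for modulated point interactions \cite{RCL}, and Floquet bound states in the continuum have been reported on lattices \cite{Longhi}. We shall obtain exact trapping with a uniform field, for a well bounded by a wall.

The device occupies $x>0$, with a hard wall at the origin, and we set $\hbar=2m=1$. The potential ${\cal V}$ equals $-V$ for $x<a$, equals $W$ for $a<x<L=a+b$, and vanishes beyond. More generally, ${\cal V}$ may be any bounded real function vanishing for $x>L$ such that $H=-\partial_x^2+{\cal V}$ has a single eigenvalue $E_G<0$. Let $\psi_G$ be the real normalized eigenfunction and $P$ the projection on its orthogonal complement. We add the potential $F(t)x$ and write the wave function as $\exp(-ivx/2-\frac i4\int v^2dt)\,\psi$. This leaves the density unchanged and gives
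\begin{equation}
\partial_t\psi=-iH\psi+v(t)\,\partial_x\psi,\qquad F=\dot v/2 .
\label{SE}
\end{equation}
For real $v\in C^1$ the evolution is unitary. Dots denote time derivatives and primes space derivatives.

Let $u_E$ solve $Hu_E=Eu_E$ with $u_E(0)=0$ and $u_E'(0)=1$. We assume that the field couples the ground state to every continuum energy:
\begin{equation}
D(E)\equiv\int_0^\infty u_E\,\psi_G'\,dx\neq0\qquad\text{for all }E\ge0 .
\label{ND}
\end{equation}
This is the continuum analogue of the coupling condition of Ref.~\cite{BL}.

Fix a compact interval $I\subset(0,\infty)$, distinct carrier energies $E_1,\dots,E_J\in I$, and a number $p<1$. One carrier may be the quasi-level energy $E_Q$. The target is a free outgoing packet $w$, carrying probability $p_w$:
\begin{equation}
w(x,t)=\frac1{\sqrt{2\pi}}\int_I A(E)\,e^{i\sqrt E x-iEt}\,dE,\qquad
p_w=\int_I2\sqrt E\,|A|^2dE .
\end{equation}

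\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{ND}). There are constants $\epsilon_0,K,\beta>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and
\begin{equation}
p_w\le p,\qquad \int_I\min_j(E-E_j)^2\,|A|^2dE\le\epsilon^4 .
\label{narrow}
\end{equation}
Then there is a real function $\xi\in H^3(\mathbb R)$, with $v=\dot\xi$ and $|\xi|,|v|,|F|\le K\epsilon$, such that the solution of (\ref{SE}) asymptotic to $e^{-iE_Gt}\psi_G$ as $t\to-\infty$ satisfies
\begin{equation}
\lim_{t\to+\infty}\big\|\psi-C_\infty e^{-iE_Gt}\psi_G-w\big\|_{L^2(0,\infty)}=0,
\qquad |C_\infty|^2=1-p_w .
\label{exact}
\end{equation}
Moreover, for all $t$ and all $x\ge L+1$,}
\begin{equation}
|\psi(x,t)-w(x+\xi(t),t)|\le Ke^{-\beta x}.
\label{far}
\end{equation}

The emitted probability need not be small, and (\ref{exact}) contains no error of any order in $\epsilon$. The shift $\xi$ in (\ref{far}) is the quiver motion of a free charge.

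\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{ND}). Let $0<\omega<|E_G|$, and let $N$ be the largest integer with $E_G+N\omega<0$. For every sufficiently small $\alpha\in\mathbb C^N$ there is a real analytic drive $v=2\,{\rm Re}\sum_{n\ge1}v_ne^{-in\omega t}$, with $(v_1,\dots,v_N)=\alpha$ and $\sum_{n>N}e^n|v_n|\le K|\alpha|^2$, for which (\ref{SE}) has a nonzero, exponentially localized solution that is periodic up to a phase. Under this drive, a particle starting in the ground state obeys $|\langle\psi_G|\psi(t)\rangle|^2\ge1-K|\alpha|^2$ for all $t$.}
\medskip

The mechanism is the same in both cases. Because of the wall there is one outgoing channel at each energy $E$. The Fourier component of the field at frequency $E-E_G$ supplies one complex number, with which we cancel the unwanted emission in that channel. Cancelling one transition with a second tone is a familiar technique \cite{Viebahn}. Here all channels must be cancelled together and to all orders. Below, $K$ denotes constants which may depend on ${\cal V},I,E_j,p$ or $\omega$, but not on $A$, $\epsilon$ or $\alpha$.

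We begin by checking (\ref{ND}) for the square device. Put $U=V+W$. For $b=\infty$ the well has exactly two levels when $3\pi/2<a\sqrt U\le5\pi/2\simeq7.85$. Suppose that the lower level is negative and the upper one positive, so that for large $b$ they become the bound state and the quasi-level. {\it If $a\sqrt U\le7.7$, then (\ref{ND}) holds for all sufficiently large $b$.}

Indeed, $(H-E_G)\psi_G'=-{\cal V}'\psi_G$, and Green's identity gives
\begin{equation}
\frac{(E-E_G)D(E)}{\psi_G'(0)}=1-U\,u_E(a)u_{E_G}(a)+W\,u_E(L)u_{E_G}(L).
\label{Dsq}
\end{equation}
For $E\ge0$ we have $|u_E(L)|\le Le^{b\sqrt W}$, whereas $|u_{E_G}(L)|\le a/\cosh(b\sqrt{W-E_G})$. The last term thus tends to zero uniformly in $E$ as $b\to\infty$. In this limit $q_G=\sqrt{V+E_G}$ satisfies $q_Ga<\pi$ and $u_{E_G}(a)=\sin(q_Ga)/q_G=U^{-1/2}$. Also $u_E(a)=\sin(qa)/q$ with $q=\sqrt{V+E}\ge\sqrt V>q_G$. The function $\sin y/y$ decreases on $[0,\pi]$ and is less than $0.129$ for $y\ge\pi$. Since $7.7\times0.129<1$, we obtain $\sup_{E\ge0}\sqrt U\,u_E(a)<1$. Hence (\ref{Dsq}) is positive for large $b$.

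We next solve a stationary problem, with bounds uniform in the energy. By continuity of $D$, we can fix $0<\beta<|E_G|^{1/2}$ such that $D\ne0$ on $[-\beta^2,\infty)$. Set $B=\partial_x+\beta$ and define Banach spaces $Y$ and $X$ by
\[
\|f\|_Y=\|e^{\beta x}f\|_{L^1}+\|(e^{\beta x}f)'\|_{L^1},\qquad
\|\phi\|_X=\|B\phi\|_Y\quad\text{with }\phi(0)=0 .
\]
Since $e^{\beta x}B\phi=(e^{\beta x}\phi)'$, we have $|\phi|+|\phi'|\le K\|\phi\|_Xe^{-\beta x}$. For $f\in PY$ put
\[
\Lambda_Ef=-\frac1{D(E)}\int_0^\infty u_Ef\,dx\quad(E\ge-\beta^2),\qquad
\Lambda_Ef=0\quad(E<-\beta^2).
\]
Note that $\psi_G'\in PY$. {\it We claim that for every real $E$ there is a linear map $R_E:PY\to PX$ such that}
\begin{gather}
i(H-E)R_Ef=f+(\Lambda_Ef)\,\psi_G',\label{R}\\
\|R_Ef\|_X+|\Lambda_Ef|\le K\|f\|_Y,\qquad
\|R_Ef\|_Y\le K\Big(1+\frac1{|E+\beta^2|}\Big)\|f\|_Y,\label{Rb}
\end{gather}
{\it with $K$ independent of $E$.}

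Suppose first that $E=-\kappa^2$ with $\kappa>\beta$. Take $\phi=R_Ef=-i(H-E)^{-1}f$ in the range of $P$, so that $\|\phi\|_{L^2}\le\beta^{-2}\|f\|_{L^2}$. Then $-\phi''+\kappa^2\phi=g$, where $g=-if-{\cal V}\phi$ obeys $\|e^{\beta x}g\|_{L^1}\le K\|f\|_Y$. The kernel which maps $e^{\beta y}g$ to $e^{\beta x}\phi$ is
\[
e^{\beta(x-y)}\big(e^{-\kappa|x-y|}-e^{-\kappa(x+y)}\big)/2\kappa .
\]
As functions of $x$, this kernel and its derivative have total variation at most $3/(2\kappa)$ and $5/2$ respectively. This proves the bound in $X$.

For $E\ge-\beta^2$ we integrate inward from infinity. With $S(y)=\sin(\sqrt E\,y)/\sqrt E$ and $g\in Y$, the function
\[
T^0g(x)=-\int_0^\infty S(y)\,g(x+y)\,dy
\]
solves $(-\partial_x^2-E)T^0g=g$, and
\[
e^{\beta x}BT^0g(x)=\int_0^\infty\big(e^{-\beta y}S(y)\big)'\,e^{\beta(x+y)}g(x+y)\,dy .
\]
The total variation of $e^{-\beta y}S$ is at most $2/\beta$. For $E\ge0$ this follows from $|S|\le y$ and $|S'|\le1$. For $E<0$ the function is unimodal or monotone, and lies between $0$ and $1/(2\beta)$. Thus $\|BT^0g\|_Y\le K\|g\|_Y$. For $E\ge1$ an integration by parts gives
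\begin{equation}
E\,T^0g(x)=-g(x)-\int_0^\infty\cos(\sqrt E\,y)\,g'(x+y)\,dy .
\label{ibp}
\end{equation}
Hence $\sup|T^0g|\le K\|g\|_Y/(1+|E|)$ for all $E\ge-\beta^2$.

To include the potential, solve the Volterra equation $Tg=T^0g-T^0({\cal V}Tg)$. Its kernel on $[0,L]$ is $O((1+|E|)^{-1/2})$, so $Tg$ obeys the same supremum bound. The difference $\Delta=Tg-T^0g$ vanishes for $x\ge L$ and is $O((1+|E|)^{-3/2})\|g\|_Y$. From $\Delta''={\cal V}Tg-E\Delta$ we get $\|BTg\|_Y\le K\|g\|_Y$.

Both $Tg$ and its derivative are $o(e^{-\beta x})$, so Green's identity yields $Tg(0)=-\int u_Eg\,dx$. In particular $|\int u_Ef\,dx|\le K\|f\|_Y/(1+|E|)$. Taking $g=\psi_G'$ in (\ref{ibp}) and using the Riemann--Lebesgue lemma, we also find
\begin{equation}
E\,D(E)\to\psi_G'(0)\ne0\qquad(E\to\infty).
\label{Dinf}
\end{equation}
Therefore $\Lambda_E$ is uniformly bounded. The function $R_Ef=-iT(f+(\Lambda_Ef)\psi_G')$ vanishes at the wall and satisfies (\ref{R}) and the bound in $X$. Pairing (\ref{R}) with $\psi_G$ shows that it is orthogonal to $\psi_G$.

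In both energy ranges, the last bound in (\ref{Rb}) follows from the identity
$(E+\beta^2)\phi={\cal V}\phi-(H-E)\phi-(\partial_x-\beta)B\phi$. This proves the claim.

We now turn to the time evolution and to Theorem 1. Let ${\cal L}=\partial_t+i(H-E_G)$. Choose a smooth $\chi(x)$ equal to $0$ for $x\le L$ and to $1$ for $x\ge L+1$. By the Kramers--Henneberger transformation \cite{KH}, $w(x+\xi(t),t)$ solves (\ref{SE}) in the free region when $v=\dot\xi$. We put $\tilde w=e^{iE_Gt}w(x+\xi,t)$ and look for a solution
\begin{equation}
e^{iE_Gt}\psi=(C-\sigma)\psi_G+\chi\tilde w+e^{-\beta\xi}\phi,\qquad
\sigma=\langle\psi_G|\chi\tilde w\rangle,\qquad\phi(t)\in PX .
\label{ansatz}
\end{equation}
Here $C(t)$ is the ground state amplitude. The factor $e^{-\beta\xi}$ changes $v\partial_x$ into $vB$, which maps $X$ to $Y$. Projecting (\ref{SE}) with $P$ and onto $\psi_G$, we obtain the equivalent system
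\begin{align}
{\cal L}\phi&=e^{\beta\xi}v\,(C-\sigma)\psi_G'+P\big(vB\phi+e^{\beta\xi}s\big),
& s&=i\chi''\tilde w+2i\chi'\tilde w'+v\chi'\tilde w,\label{A}\\
\dot C&=-vz,
& z&=\langle\psi_G'|\chi\tilde w+e^{-\beta\xi}\phi\rangle .\label{Bq}
\end{align}

Since $C$ changes by an amount of order one, we must first extract the leading terms. Split $A=\sum A_j$ according to the nearest carrier, and put
\[
k_j=\sqrt{E_j},\quad\nu_j=E_j-E_G,\quad
g_j(t)=\frac1{\sqrt{2\pi}}\int A_je^{-i(E-E_j)t}dE,\quad\gamma_j=g_je^{-i\nu_jt}.
\]
By (\ref{narrow}) and the Cauchy--Schwarz inequality,
\begin{equation}
\|\dot g_j\|_{L^2}\le\epsilon^2,\qquad\sup|g_j|\le\int|A_j|\,dE\le K\epsilon,\qquad
\sum_j2k_j\|g_j\|_{L^2}^2=p_w+O(\epsilon^2).
\label{g}
\end{equation}
With the compactly supported functions $s_j=-i(H-E_j)(\chi e^{ik_jx})$, define
\[
d_j=\Lambda_{E_j}Ps_j,\qquad\phi_j^+=R_{E_j}Ps_j,\qquad
\phi_j^-=R_{E_G-\nu_j}(\bar d_j\psi_G').
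\]
By (\ref{Rb}), $\phi_j^\pm\in X\cap Y$. The leading parts of $v$, $\phi$ and $z$ are
\begin{equation}
v_0=2\,{\rm Re}\sum_j\frac{d_j\gamma_j}{C},\quad
\phi_0=\sum_j\Big(\gamma_j\phi_j^++\frac C{\bar C}\bar\gamma_j\phi_j^-\Big),\quad
z_0=\Big\langle\psi_G'\Big|\sum_j\gamma_j\chi e^{ik_jx}+\phi_0\Big\rangle .
\end{equation}

For functions $f(t)=(2\pi)^{-1/2}\int\hat f(\nu)e^{-i\nu t}d\nu$ with values in $\mathbb C$, $X$ or $Y$, we use
\[
\|f\|^2=\int(1+\nu^2)^2|\hat f|^2d\nu,\qquad
[f]=\inf_{f=f_a+f_b}\Big\{\int(1+\nu^2)|\hat f_a|\,d\nu+\|f_b\|\Big\},
\]
where $|\hat f|$ is the norm in the space of values. If $\|f\|<\infty$, then $f$ is $C^1$ and tends to zero as $t\to\pm\infty$. Young's inequality gives
\begin{equation}
\|fg\|\le K[f]\,\|g\|\le K\|f\|\,\|g\|,
\label{prod}
\end{equation}
whichever factor is the scalar one. We write $R$ and $\Lambda$ for the multipliers $R_{E_G+\nu}$ and $\Lambda_{E_G+\nu}$. By (\ref{Rb}) they are bounded for $\|\cdot\|$.

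Our unknowns are three corrections. The first is a scalar $h$ with spectrum in $\nu\ge\nu_c\equiv|E_G|-\beta^2$. The second is a function $\phi_1$ with values in $PX$. The third is a scalar $\varrho$, with norm $\|\varrho\|_*=\|\varrho\|+\|\varrho\|_{L^1}$. They determine $C$, $\xi$ and $\phi$ through
\begin{gather}
\dot C=-v_0z_0+\varrho,\qquad C(-\infty)=1,\label{C}\\
\xi=2\,{\rm Re}\,\frac\zeta C,\qquad
\zeta=\sum_j\frac{id_j}{\nu_j}\gamma_j+\partial_t^{-1}h,\qquad
\phi=\phi_0+\phi_1,\label{xi}
\end{gather}
where $\partial_t^{-1}$ is the multiplier $i/\nu$. The field is thus real by construction. We work in the ball $\|h\|+\|\phi_1\|+\|\varrho\|_*\le\delta$, with $\tau=\epsilon+\delta$ small. Constants will not depend on $\delta$.

We must show that $C$ stays away from zero. The function $\eta_j=P(\chi e^{ik_jx})+\phi_j^+$ satisfies $i(H-E_j)\eta_j=d_j\psi_G'$. It vanishes at the wall and is asymptotic to $e^{ik_jx}$. Hence
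\[
{\rm Re}\,\langle d_j\psi_G'|\eta_j\rangle=-{\rm Im}\,\bar\eta_j'\eta_j\Big|_0^\infty=k_j .
\]
In the same way $\langle\bar d_j\psi_G'|\phi_j^-\rangle$ is purely imaginary. Therefore
\[
\bar Cv_0z_0=\sum_jc_j|g_j|^2+\text{oscillating terms},\qquad
c_j=\langle d_j\psi_G'|\eta_j\rangle+\langle\bar d_j\psi_G'|\phi_j^-\rangle,\qquad{\rm Re}\,c_j=k_j .
\]
Each oscillating term is a smooth function of $C$, times two envelopes $g_j$ or $\bar g_j$, times $e^{\pm i(\nu_j+\nu_l)t}$ or $e^{i(\nu_j-\nu_l)t}$ with $j\ne l$.

As $\sum|g_j|^2$ is integrable, (\ref{C}) has a unique solution near $t=-\infty$. While $(1-p)/2\le|C|^2\le2$ we have $\int|\dot C|dt\le K$. One integration by parts and (\ref{g}) then bound the integral of each oscillating term by $K\epsilon^2$. It follows that
\begin{equation}
|C(t)|^2=1-\sum_j2k_j\int_{-\infty}^t|g_j|^2dt'+O(\tau).
\label{stair}
\end{equation}
For small $\tau$, $C$ therefore never leaves this annulus, and it has a limit $C_\infty$.

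Products of two factors $\gamma_j$ or $\bar\gamma_j$ have norm $O(\epsilon)$, so differentiating (\ref{C}) twice gives $\|\dot C\|\le K\tau$. For two choices of $\varrho$, Gronwall's inequality gives $\sup|\Delta C|\le K\|\Delta\varrho\|_{L^1}$, where $\Delta$ now denotes the difference. Differentiating again gives $\|\Delta\dot C\|\le K\|\Delta\varrho\|_*$. By the Leibniz rule, multiplication of scalars by $\Phi(C)$, with $\Phi$ smooth on $\mathbb C\setminus\{0\}$, is then a bounded operator for $\|\cdot\|$ which is Lipschitz in $\varrho$.

The remaining estimates reduce to counting orders. Call a function $f$ of the unknowns {\it first order} if $\|f\|\le K$, $[f]\le K\tau$, and its Lipschitz constant for $\|\cdot\|$ is at most $K$. Call it {\it second order} if both $\|f\|$ and its Lipschitz constant are at most $K\tau$. A second order quantity is also first order, and a scalar one remains second order when multiplied by $\Phi(C)$. By (\ref{prod}), a product of two first order quantities is second order.

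Clearly $h$, $\phi_1$, $\dot C$, $\gamma_j$ and $\zeta$ are first order. So are $\Phi(C)\gamma_j$ and its conjugate. To see this, note that $M=\Phi(C)g_j$ obeys $\|M\|\le K$ and $\|\dot M\|\le K\tau^2$. Splitting the integral at $|\nu|=\tau^2$ gives
\[
\int(1+\nu^2)|\hat M|\,d\nu\le K\big(\tau\|M\|+\tau^{-1}\|\dot M\|\big)\le K\tau .
\]
Hence $v_0$, $\phi_0$, $z_0$, $\xi$ and $e^{\pm\beta\xi}-1$ are first order. Differentiating (\ref{xi}) and using (\ref{R}), we find
\begin{align*}
v&=v_0+2\,{\rm Re}\,\frac hC+r_1,
&r_1&=2\,{\rm Re}\Big(\sum_j\frac{id_j\dot g_je^{-i\nu_jt}}{\nu_jC}-\frac{\zeta\dot C}{C^2}\Big),\\
{\cal L}\phi_0&=Cv_0\psi_G'+\sum_j\gamma_jPs_j+r_0,
&r_0&=\sum_j\Big(\dot g_je^{-i\nu_jt}\phi_j^++\partial_t\Big(\frac{C\bar g_j}{\bar C}\Big)e^{i\nu_jt}\phi_j^-\Big).
\end{align*}
Both $r_1$ and the $Y$-valued function $r_0$ are second order. In particular $v$ is first order.

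To treat $s$, $\sigma$ and $z$, expand $\tilde w=e^{iE_Gt}\sum_n\xi^n\partial_x^nw/n!$. Multiply $e^{iE_Gt}\partial_x^nw$ by a derivative of $\chi$, or pair it with $\chi\psi_G$ or $\chi\psi_G'$. Since $I$ is compact, the result is first order with constant $K^{n+1}$. The terms with $n\ge1$ thus have a second order sum. In the term $n=0$, replacing $\sqrt E$ by $k_j$ on the support of $A_j$ costs $O(\epsilon^2)$ by (\ref{narrow}). We conclude that $s$, $\sigma$ and $z$ are first order, while
\[
s-\sum_j\gamma_js_j\qquad\text{and}\qquad z-z_0-\langle\psi_G'|\phi_1\rangle
\]
are second order.

Equation (\ref{A}) now reads ${\cal L}\phi_1=h\psi_G'+f_1$, where $f_1=(C/\bar C)\bar h\,\psi_G'+f_2$ and
\[
f_2=\big(Cr_1+(e^{\beta\xi}-1)Cv-e^{\beta\xi}\sigma v\big)\psi_G'
+P\Big(vB\phi+e^{\beta\xi}s-\sum_j\gamma_js_j\Big)-r_0 .
\]
The function $f_2$ is second order, with values in $PY$. By (\ref{R}), both (\ref{A}) and (\ref{Bq}) hold at any fixed point of the map
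\begin{equation}
(h,\phi_1,\varrho)\mapsto(h^\sharp,\phi_1^\sharp,\varrho^\sharp)
=\big(\Lambda f_1,\;Rf_1,\;-(v-v_0)z-v_0(z-z_0)\big).
\label{map}
\end{equation}

The counter-rotating term in $f_1$ is linear in $h$, but it hardly reaches the open channels. Its contribution to $h^\sharp$ is $-\Pi((C/\bar C)\bar h)$, where $\Pi$ keeps the frequencies $\nu\ge\nu_c$. Since $\bar h$ has its spectrum in $\nu\le-\nu_c$, we may replace $C/\bar C$ here by its part with $|\nu|>\nu_c$. That part is obtained from $\partial_t(C/\bar C)$ by a bounded multiplier, so it has norm $O(\tau)$ and is first order. Thus $h^\sharp$ is second order.

For the third component we use $\|fg\|_*\le K\|f\|\|g\|$ and $\|v-v_0\|+\|z-z_0\|\le K\tau$. Writing $\ell=\|\Delta h\|+\|\Delta\phi_1\|+\|\Delta\varrho\|_*$, we arrive at
\begin{align*}
\|\Delta h^\sharp\|&\le K\tau\ell,\\
\|\Delta\phi_1^\sharp\|&\le K\|\Delta h\|+K\tau\ell,\\
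\|\Delta\varrho^\sharp\|_*&\le K\|\Delta h\|+K\|\Delta\phi_1\|+K\tau\ell .
\end{align*}
The terms without a factor $\tau$ are strictly triangular. In the norm $\|h\|+\theta\|\phi_1\|+\theta^2\|\varrho\|_*$, with $\theta<1$, the map (\ref{map}) therefore has Lipschitz constant at most $2K\theta+3K\tau/\theta^2$. Choose $\theta$, and then $\delta$, so that this is at most $1/2$ whenever $\epsilon\le\delta$. Our estimates with $\delta=0$ show that the image of the origin is $O(\epsilon)$. For small $\epsilon$, the map is thus a contraction of the ball of radius $\theta^2\delta$ in the new norm. Its fixed point is $O(\epsilon)$, so all the estimates hold there with $\tau=O(\epsilon)$.

At the fixed point, the function (\ref{ansatz}) is $C^1$ in time with values in $L^2$. By (\ref{A}) it lies in the domain of $H$, and it solves (\ref{SE}). The bounds on $\xi$, $v$ and $F$ follow from $[\xi]+[v]\le K\epsilon$, and (\ref{far}) can be read off (\ref{ansatz}).

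As $t\to\pm\infty$, the quantities $\sigma$, $\xi$ and $\phi$ tend to zero. The free packet $w$ has only positive momenta. Its norm on any half-line $x>x_0$ therefore tends to zero as $t\to-\infty$, and its norm on any half-line $x<x_0$ tends to zero as $t\to+\infty$. This gives the initial condition and the limit in (\ref{exact}). Unitarity gives the uniqueness of this solution and $|C_\infty|^2=1-p_w$. Theorem 1 is proved.

The periodic case is shorter. Decrease $\beta$ so that no energy $E_G+n\omega$ lies in $[-\beta^2,0)$. By (\ref{Rb}), the maps $R_{E_G+n\omega}$ are then uniformly bounded from $PY$ to $X\cap Y$. Put $\psi=e^{-iE_Gt}C(t)(\psi_G+\phi)$, with $\phi$ periodic and orthogonal to $\psi_G$, and $C=\exp\int_0^t\mu\,dt'$. Equation (\ref{SE}) becomes
\begin{equation}
\mu=v\langle\psi_G|\phi'\rangle,\qquad{\cal L}\phi=v\psi_G'+f,\qquad f=vP\phi'-\mu\phi .
\label{per}
\end{equation}
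Write $v=v_\alpha+h+\bar h$, where $v_\alpha=2\,{\rm Re}\sum_{n=1}^N\alpha_ne^{-in\omega t}$ and $h=\sum_{n>N}v_ne^{-in\omega t}$. The multiplier $\Lambda$ vanishes on the harmonics $n\le N$. By (\ref{R}), it suffices to solve
\begin{equation}
h-\Lambda f=0,\qquad\phi-R\big(f+(v_\alpha+\bar h)\psi_G'\big)=0 .
\label{perfix}
\end{equation}

We use the norms $\sum_ne^{|n|}|f_n|$ on Fourier series, with $\phi_n\in X\cap Y$. They are submultiplicative, so $f$ is a continuous real polynomial map of $(\alpha,h,\phi)$ with no term of degree less than two. At the origin, the derivative of (\ref{perfix}) with respect to $(h,\phi)$ is triangular with the identity on its diagonal. The implicit function theorem gives a solution with $\phi=O(|\alpha|)$, and hence $h=O(|\alpha|^2)$. The exponential weight makes $v$ analytic.

After one period $\psi$ is multiplied by $e^{-2\pi iE_G/\omega}C(2\pi/\omega)$, which has modulus one by unitarity. The solution starting from $\psi_G$ remains at the constant distance $\|\phi(0)\|_{L^2}=O(|\alpha|)$ from $\psi$. Its component orthogonal to $\psi_G$ is therefore $O(|\alpha|)$ at all times. This proves Theorem 2.

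The last proof uses (\ref{ND}) only at the energies $E_G+n\omega$. Since $D$ is analytic and obeys (\ref{Dinf}), it has finitely many zeros in $[0,\infty)$. Without (\ref{ND}), Theorem 2 thus still holds for all but countably many $\omega<|E_G|$.

Let us see what these results mean for the switch. Up to a correction which is $O(\epsilon)$ in $L^2$, the field of Theorem 1 is
\begin{equation}
F(t)=\sum_j\nu_j\,{\rm Im}\,\frac{d_jg_j(t)e^{-i\nu_jt}}{C(t)},\qquad
d_j=\frac{ie^{ik_jL}\big(u_{E_j}'(L)-ik_ju_{E_j}(L)\big)}{D(E_j)},
\label{pulse}
\end{equation}
where the value of $d_j$ follows from Green's identity. The ground state population $|C|^2$ is given by (\ref{stair}). The numerator of $d_j$ is proportional to the Jost function, which vanishes at the complex energy of the quasi-level. This is why a carrier at $E_Q$ requires little field. Dividing the desired amplitude by $C(t)$ is the known prescription of few-level models \cite{Gorshkov,Vasilev}. The new fact is that a small correction removes the whole error of that prescription.

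Condition (\ref{narrow}) does not involve the phase of $A$, so we may prescribe the signal at a detector placed at any distance $x_d$. For example, take
\[
w(x_d,t)=\epsilon\,G(\epsilon^2t)\,\sin^m(\Omega t/2)\,e^{-iE_Qt},
\]
with $m\Omega<2E_Q$ and a fixed band-limited envelope $G$ such that $p_w\le p$. This packet has $m+1$ carriers and satisfies (\ref{narrow}) with a constant multiple of $\epsilon$. It is a train of bursts of period $2\pi/\Omega$, separated by zeros of $|w|^2$ of order at least $2m$. The repetition rate, the flatness of the plateaux and the envelope are thus free parameters. The rate is no longer tied to the field amplitude.

In Theorem 2 we may take $\omega=(E_Q-E_G)/n$ for any sufficiently large integer $n$. The drive is then in exact $n$-photon resonance with the quasi-level, and yet the Floquet state does not leak.

We close with the limits of the construction. The threshold $\epsilon_0$ depends on the barrier and on $p$, and we have not estimated its size. Theorem 1 covers slow large bursts and long trains of fast small ones. It does not cover a large burst of arbitrary bandwidth, nor $p_w=1$. The pulses decay as $t\to\pm\infty$ but need not have finite duration. Phonons and electron interactions are not included, so in practice a pulse must fit within the coherence time. Finally, the proofs use the wall in an essential way, and they do not settle the question of Ref.~\cite{CLS} on the full line.

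In summary, a real uniform field can make the device emit any sufficiently narrow-band packet, or finite comb of such packets, of total probability less than one, with no sidebands. A suitable periodic field can hold the particle indefinitely. The time reversal argument of Refs.~\cite{Cirac,Gorshkov} also gives a precise form to the reverse operation suggested in Ref.~\cite{MB}. The function $\bar\psi(x,-t)$ solves (\ref{SE}) for the field $F(-t)$ and ends in the ground state. In the remote past its overlap with the normalized incoming packet $\bar w(x,-t)/\sqrt{p_w}$ tends to $\sqrt{p_w}$, and overlaps are conserved. That packet is therefore captured with probability exactly $p_w$, which can be taken arbitrarily close to one if its spectrum is narrow enough.

\begin{thebibliography}{99}
\bibitem{MB} T. Martin and G. Berman, {\it Switching Nano-Device Based on Rabi Oscillations}, arXiv preprint (September 1994).
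\bibitem{Cirac} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. {\bf 78}, 3221 (1997).
\bibitem{Gorshkov} A. V. Gorshkov, A. Andr\'e, M. Fleischhauer, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. {\bf 98}, 123601 (2007); A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A {\bf 76}, 033804 (2007).
\bibitem{Vasilev} G. S. Vasilev, D. Ljunggren, and A. Kuhn, {\it Single Photons Made-to-Measure}, arXiv:0907.0761.
\bibitem{Morin} O. Morin, M. K\"orber, S. Langenfeld, and G. Rempe, arXiv:1909.11056.
\bibitem{BL} K. Beauchard and C. Laurent, J. Math. Pures Appl. {\bf 94}, 520 (2010), arXiv:1001.3288.
\bibitem{NN} V. Nersesyan and H. Nersisyan, J. Math. Pures Appl. {\bf 97}, 295 (2012).
\bibitem{Mirrahimi} M. Mirrahimi, arXiv:0805.0910; T. Chambrion, arXiv:1103.1130.
\bibitem{CLS} O. Costin, J. L. Lebowitz, and C. Stucchio, {\it Ionization in a 1-Dimensional Dipole Model}, arXiv:math-ph/0609069.
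\bibitem{RCL} O. Costin, R. D. Costin, J. L. Lebowitz, and A. Rokhlenko, Commun. Math. Phys. {\bf 221}, 1 (2001); A. Rokhlenko, O. Costin, and J. L. Lebowitz, J. Phys. A {\bf 35}, 8943 (2002).
\bibitem{Longhi} S. Longhi and G. Della Valle, arXiv:1310.5010.
\bibitem{Viebahn} K. Viebahn {\it et al.}, {\it Suppressing dissipation in a Floquet-Hubbard system}, arXiv:2003.05937.
\bibitem{KH} W. C. Henneberger, Phys. Rev. Lett. {\bf 21}, 838 (1968).
\end{thebibliography}
\end{document}
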